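# Pure-minimal quotients from a single lifting property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Thompson proved that every chain complex has a pure-acyclic pure subcomplex whose quotient is pure-minimal. We give a short proof from the definitions and Zorn's lemma. It replaces the two conditions "pure-acyclic" and "pure subcomplex" by one lifting property, which is tested on modules and from which all the required properties can be read off. We also obtain a criterion for pure-acyclic pure subcomplexes in terms of their cycles, and we show that the axiom of choice cannot be avoided.

## 1. The theorem and its background

Let $R$ be an associative unital ring. Modules are left $R$-modules, and "f.p." means finitely presented. Complexes are indexed homologically and may be unbounded. We write $\partial$ for every differential and $Z_i(X)$ for the cycles of $X$ in degree $i$.

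We use the definitions of [CT].

- A submodule $U\subseteq V$ is *pure* if every homomorphism from an f.p. module to $V/U$ lifts to $V$.
- A subcomplex $K\subseteq X$ is *pure* if every chain map from a bounded complex of f.p. modules to $X/K$ lifts to a chain map into $X$.
- A complex $X$ is *pure-acyclic* if it is acyclic and $Z_i(X)$ is pure in $X_i$ for every $i$.
- A complex is *pure-minimal* if $0$ is its only pure-acyclic pure subcomplex.
- A chain map is a *pure quasi-isomorphism* if its mapping cone is pure-acyclic.

Thus $X$ is pure-acyclic if and only if, for every $i$ and every f.p. module $A$,

$$\text{every map } A\to Z_{i-1}(X) \text{ equals } \partial a \text{ for some } a\colon A\to X_i. \tag{1}$$

Indeed, the case $A=R$ is acyclicity, and given acyclicity, (1) is the definition of purity of $Z_i(X)\subseteq X_i$.

**Theorem 1** (Christensen–Thompson [CT, Theorem 5.1]). *For every complex $M$ there is a pure exact sequence of complexes*

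$$0\longrightarrow P\longrightarrow M\longrightarrow M/P\longrightarrow 0$$

*with $P$ pure-acyclic and $M/P$ pure-minimal. The map $M\to M/P$ is a pure quasi-isomorphism.*

This is the central construction of [CT]. It is used there to produce pure-minimal semi-flat replacements and to characterize von Neumann regular rings and left perfect rings.

### The known proof

The only published proof I know is the original one. It applies Zorn's lemma to the pure-acyclic pure subcomplexes of $M$. This requires four closure arguments: purity and pure-acyclicity must each pass to unions of chains and to preimages under $M\to M/P$. These arguments use:

- the fact that morphisms out of a bounded complex of f.p. modules commute with filtered colimits [CHm, Theorem 4.5];
- exactness of filtered colimits, and two diagram chases;
- the fact that pure subcomplexes are degreewise pure;
- a homological description of pure quasi-isomorphisms, their relation to pure-acyclic kernels via the long exact homology sequence, and their two-of-three property [CT, 2.2, 2.5, 2.7].

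One can abbreviate that proof by quoting the four closure properties, for instance from [G, §3], but this only moves the work into the references.

### What is new

We keep the idea of a maximal subcomplex from [CT], but take it maximal for a single lifting property. The union step reduces to the observation that finitely many elements of the union of a chain lie in one member. The preimage step consists of lifting a map and correcting it. The other three assertions of the theorem follow by substitution into the lifting property.

The proof uses no homology sequences, no colimit theorems and no theory of pure quasi-isomorphisms. The only result it quotes is Zorn's lemma.

The lifting property itself is classical. It is the right lifting property with respect to the inclusions of spheres into disks on f.p. modules. For the module $R$, it describes the trivial fibrations of the projective model structure [H, §2.3]. For all f.p. modules, it describes those of the pure model structure of J. D. Christensen and Hovey [CHv, §5]. Correcting a lift and lifting degree by degree are also standard devices; compare [CHv, §2]. Our contribution is to organize the whole proof of Theorem 1 around this property. No result about model categories is used.

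Section 2 is the complete proof. Section 3 contains two by-products, which the proof does not need.

## 2. Proof of Theorem 1

Let $P\subseteq M$ be a subcomplex and $\pi\colon M\to M/P$ the projection. A *problem for $P$* is a pair of homomorphisms

$$b\colon A\to (M/P)_i,\qquad z\colon A\to Z_{i-1}(M),\qquad\text{with } A \text{ f.p. and } \partial b=\pi z.$$

A *solution* is a homomorphism

$$a\colon A\to M_i\qquad\text{with}\qquad \pi a=b,\quad \partial a=z.$$

Call $P$ *removable* if every problem for $P$, in every degree, has a solution.

### Step 1. There is a maximal removable subcomplex.

The zero subcomplex is removable: take $a=b$. By Zorn's lemma, it suffices to show that the union $P$ of a nonempty chain of removable subcomplexes is removable.

Let $(b,z)$ be a problem for $P$. Present $A$ by a column $e$ of $n$ generators and relations $He=0$, where $H$ is a finite matrix over $R$. Choose $x\in M_i^{\,n}$ representing $b(e)$. The finitely many entries of $Hx$ and $\partial x-z(e)$ lie in $P$, and hence in one member $P'$ of the chain. So $b'(e)=x \bmod P'$ defines a problem $(b',z)$ for $P'$. Any solution of it also solves $(b,z)$.

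### Step 2. If $P$ is removable and $Q/P$ is a pure-acyclic pure subcomplex of $M/P$, then $Q$ is removable.

Let $\pi\colon M\to M/P$ and $\rho\colon M/P\to M/Q$ be the projections, and let $(b,z)$ be a problem for $Q$.

The pair $(b,\partial b)$ is a chain map to $M/Q$ from the complex $A\xrightarrow{=}A$ in degrees $i$ and $i-1$. Since $Q/P$ is pure, this chain map lifts to $M/P$. In particular, $b=\rho c$ for some $c\colon A\to (M/P)_i$.

The map $\pi z-\partial c$ is killed by both $\rho$ and $\partial$, so it lands in $Z_{i-1}(Q/P)$. By (1), it equals $\partial k$ for some $k\colon A\to (Q/P)_i$. Hence $(c+k,z)$ is a problem for $P$. A solution $a$ satisfies $\rho\pi a=\rho(c+k)=b$ and $\partial a=z$, so it also solves $(b,z)$.

### Step 3. If $P$ is removable, then $P$ is pure-acyclic, $P$ is pure in $M$, and $\pi$ is a pure quasi-isomorphism.

*Pure-acyclicity.* Given $z\colon A\to Z_{i-1}(P)$ with $A$ f.p., a solution of the problem $(0,z)$ is a map $a\colon A\to P_i$ with $\partial a=z$. This is (1).

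*Purity.* Let $f\colon F\to M/P$ be a chain map, where $F$ is a bounded complex of f.p. modules. Put $g_i=0$ for $i\ll0$, and inductively let $g_i\colon F_i\to M_i$ be a solution of $(f_i,\;g_{i-1}\partial)$. This pair is a problem because

$$\partial g_{i-1}\partial=g_{i-2}\partial\partial=0\qquad\text{and}\qquad \partial f_i=f_{i-1}\partial=\pi g_{i-1}\partial.$$

The equations $\partial g_i=g_{i-1}\partial$ and $\pi g_i=f_i$ say that $g$ is a chain map lifting $f$.

*The cone.* The mapping cone $C$ of $\pi$ has $C_i=(M/P)_i\oplus M_{i-1}$ and $\partial(y,m)=(\partial y+\pi m,\,-\partial m)$. A map from an f.p. module to $Z_i(C)$ therefore has the form $(b,-z)$, where $(b,z)$ is a problem for $P$. A solution $a$ gives $(b,-z)=\partial(0,a)$. So $C$ satisfies (1).

### Conclusion

Let $P$ be a maximal removable subcomplex, as in Step 1. By Step 2 and maximality, $M/P$ is pure-minimal. Step 3 gives the remaining assertions. $\blacksquare$

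## 3. Two by-products

The first expresses "pure-acyclic pure subcomplex" using only acyclicity and one pure inclusion of modules in each degree.

**Proposition 2.** *For a subcomplex $P\subseteq M$, the following are equivalent.*

(a) *$P$ is a pure-acyclic pure subcomplex of $M$.*

(b) *$P$ is removable.*

(c) *$P$ is acyclic, and $Z_i(P)$ is a pure submodule of $M_i$ for every $i$.*

*Proof.* Step 2, applied to the inclusion $0\subseteq P$, gives (a)⇒(b). Step 3 gives (b)⇒(a).

To compare (b) and (c), put

$$W_i=\{(y,m)\in (M/P)_i\oplus Z_{i-1}(M) : \partial y=\pi m\},\qquad \theta_i=(\pi,\partial)\colon M_i\to W_i.$$

The kernel of $\theta_i$ is $Z_i(P)$. A problem is a map from an f.p. module to $W_i$, and a solution is a lift of it along $\theta_i$. Hence (b) holds if and only if, for every $i$, the map $\theta_i$ is surjective and $Z_i(P)$ is pure in $M_i$. Removable subcomplexes are acyclic by Step 3, so (b) implies (c).

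For the converse, it remains to show that $\theta_i$ is surjective when $P$ is acyclic. Given $(y,m)\in W_i$, choose $x\in M_i$ with $\pi x=y$. Then $m-\partial x$ is a cycle of $P$, so it equals $\partial p$ for some $p\in P_i$. Thus $\theta_i(x+p)=(y,m)$. $\blacksquare$

The second shows that the one result quoted in Section 2 is necessary. The *axiom of multiple choice* says that for every family $(X_j)_{j\in J}$ of nonempty sets there is a family of nonempty finite subsets $F_j\subseteq X_j$. In ZF it implies the axiom of choice [J, Theorem 9.1]. The idea of deriving it from splittings of vector spaces goes back to Bleicher [B].

**Proposition 3.** *Over ZF, Theorem 1 is equivalent to the axiom of choice. So is its special case for two-term complexes over $\mathbb Q$.*

*Proof.* Section 2 derives the theorem from the axiom of choice. For the converse, note that Steps 2 and 3 make only finitely many choices for each lift, so Proposition 2 holds in ZF.

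Let $(X_j)_{j\in J}$ be a family of nonempty sets. Let $M_1$ and $M_0$ be the $\mathbb Q$-vector spaces with bases $\{(j,x): j\in J,\ x\in X_j\}$ and $J$, respectively. Set $\partial(j,x)=j$. Apply the theorem to this two-term complex $M$, and put $N=M/P$.

Suppose $N_0\ne0$. Since $\partial\colon N_1\to N_0$ is surjective, there is $v\in N_1$ with $\partial v\neq0$. The subcomplex $\mathbb Qv\to\mathbb Q\,\partial v$ of $N$ is acyclic. It satisfies Proposition 2(c), because f.p. $\mathbb Q$-modules have finite bases and so every subspace is pure. This contradicts the pure-minimality of $N$.

Hence $P_0=M_0$. Since $P$ is acyclic, each $j\in J$ has a unique preimage $p_j\in P_1$. Let $F_j$ be the set of $x\in X_j$ such that $(j,x)$ has a nonzero coefficient in $p_j$. This set is finite, and it is nonempty because those coefficients sum to $1$. So multiple choice holds, and with it the axiom of choice. $\blacksquare$
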